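# A short proof of the Lindenstrauss–Wang theorem on topological self-joinings of Cartan actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindenstrauss and Wang classified the closed subsets of $\mathbb T^d\times\mathbb T^d$ invariant under the diagonal action of a totally irreducible Cartan group of rank at least three. They also showed that the classification fails in rank two. We give a short, self-contained proof of both statements. The original proof depends on a separate rigidity theorem for non-hyperbolic partial orbits and on a controlled recurrence argument. We avoid both by taking differences of points in a common fibre. No rigidity theorem is assumed: the case of Berend's theorem that we need is proved along the way.

## 1. Introduction

A matrix in $\mathrm{GL}_d(\mathbb Z)$ is *totally irreducible* if all its nonzero powers have characteristic polynomial irreducible over $\mathbb Q$. Throughout, $G\cong\mathbb Z^r$ is a subgroup of $\mathrm{GL}_d(\mathbb Z)$, with $r\ge2$, that contains a totally irreducible element. We assume that $G$ is *Cartan*: no abelian subgroup of $\mathrm{GL}_d(\mathbb Z)$ containing $G$ has larger rank.

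The group $G$ acts on $X=\mathbb T^d$ and diagonally on $X^2$. A closed invariant set $A$ is *topologically transitive* if, for all nonempty relatively open $U,U'\subset A$, some $gU$ meets $U'$. Every orbit closure has this property.

**Theorem A** (Lindenstrauss–Wang [LW, Theorem 1.5]).

1. *Let $r\ge3$. Every infinite, proper, closed, invariant, topologically transitive subset of $X^2$ is a finite disjoint union of translates of one invariant $d$-dimensional subtorus. Every closed invariant subset of $X^2$ is a finite union of topologically transitive closed invariant sets.*
2. *Let $r=2$. There are a point $p\in X^2$ and three pairwise transverse $d$-dimensional subtori $T_1,T_2,T_3$ such that*
$$\overline{Gp}=Gp\ \sqcup\ (T_1\cup T_2\cup T_3).$$
*This orbit closure is infinite and proper, and is not a finite union of translates of one $d$-dimensional subtorus.*

### Previous work

Furstenberg [F] proved that a proper closed subset of $\mathbb T$ invariant under $\times2$ and $\times3$ is finite. Berend [B] extended this to higher-dimensional tori, and his theorem covers the action of $G$ on $X$. Yu [Y] studies the analogue of Theorem A for the diagonal action of $\times2,\times3,\times5$ on $\mathbb T^2$.

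The only proof of Theorem A that I know is the original one. It first uses Berend's theorem to find a coset of a $d$-dimensional subtorus in the invariant set [LW, §4]. It then needs three further ingredients:

- Wang's rigidity theorem for partial orbits under elements that are almost isometric in one eigendirection, which is the main result of the companion paper [W];
- a recurrence lemma that steers orbits away from the intersections of the cosets already found [LW, §5.2];
- an induction producing infinitely many cosets, together with a proof that their union is dense [LW, §§3.3, 5.4].

### What is new

The contribution of this paper is a proof of Theorem A, at full strength, that uses none of these three ingredients. For a closed invariant set $A\subset X^2$ we consider the *fibrewise difference set*
$$D(A)=\{(x-x',y):(x,y)\in A,\ (x',y)\in A\},$$
which is again closed and invariant. Suppose that points of $A$ outside $X\times\{0\}$ accumulate at a non-torsion point of $X\times\{0\}$. The argument has three steps.

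1. The pigeonhole principle and two rescalings produce a point of $D(A)$ whose two coordinates are nonzero vectors in two different eigenspaces (Proposition 5).
2. If $r\ge3$, such a point has a dense orbit, by an elementary Fourier argument (Lemma 2). So $D(A)=X^2$.
3. Hence every fibre of $A$ over a torsion point is infinite. By Berend's theorem these fibres are full, so $A=X^2$.

One more rescaling and a change of coordinates reduce Theorem A(1) to this situation. The outside results we use are classical: Dirichlet's unit theorem, the closed subgroup theorem, the Stone–Weierstrass theorem, and van der Waerden's theorem.

Several ideas are borrowed. Rescaling near a torsion point, and producing lines from units close to $1$, go back to [F] and [B]; the one-place case of Lemma 2 is essentially in [LW, §4]. Ordinary difference sets are used in [F], [B] and [W], and fibres over torsion points in [LW, §4.1]. Our proof of Berend's theorem follows Boshernitzan's proof [Bo] of Furstenberg's theorem. The rank-two example is that of [LW, §6], with a shorter verification.

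## 2. Notation and three facts about units

Let $\tau\in G$ be totally irreducible. Then $K=\mathbb Q[\tau]$ is a field of degree $d$, and $\mathbb Q^d$ is a one-dimensional $K$-vector space, which we identify with $K$. The rational matrices commuting with $\tau$ are exactly the elements of $K$. Hence $G\subset\mathcal O^\times$, where $\mathcal O$ is the order $K\cap M_d(\mathbb Z)$. With this identification, $\mathbb Z^d$ is a lattice $\Gamma\subset K$, and
$$X=V/\Gamma,\qquad V=K\otimes_{\mathbb Q}\mathbb R=\prod_{i\in I}K_i .$$
Here $I$ is the set of archimedean places of $K$, and $K_i$ is $\mathbb R$ or $\mathbb C$, of real dimension $d_i$.

Let $k\in\{1,2\}$ and $u\in V^k$. We write $u(i)\in K_i^k$ for the component of $u$ at the place $i$, and put $|u|=\max_i|u(i)|$. The *support* of $u$ is $\{i:u(i)\neq0\}$. The image of $u$ in $X^k$ is $[u]$. For $p\in X^k$ we put $\|p\|=\min\{|u|:[u]=p\}$.

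By Dirichlet's unit theorem, the map $\operatorname{Log}g=(\log|g(i)|)_{i\in I}$ has finite kernel on $\mathcal O^\times$ and maps it onto a cocompact lattice in
$$W=\Big\{t\in\mathbb R^I:\sum_i d_it_i=0\Big\}.$$
Since $G$ is Cartan, it has finite index in $\mathcal O^\times$. Thus $|I|=r+1$, and
$$\operatorname{Log}\text{ maps }G\text{ isomorphically onto a cocompact lattice in }W. \tag{1}$$

Finite-index subgroups of $G$ satisfy the same hypotheses as $G$. **Everything proved for $G$ therefore applies to its finite-index subgroups**, in particular to stabilisers of torsion points.

We use the following remarks freely.

- The torsion points of $X$ are the points $[v]$ with $v\in K$. A nonzero element of $K$ has support $I$. So if the support of $v\in V$ is a single place, then $[v]$ is not torsion.
- A nonzero element of $\mathcal O$ acts on $X$ surjectively and with finite kernel. So if $x$ is not torsion and $h\ne h'$ are in $G$, then $(h-h')x\neq0$. In particular $Gx$ is infinite.

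A *form* is a map $\ell(u_1,\dots,u_k)=\xi_1u_1+\dots+\xi_ku_k$ with coefficients in $\mathcal O$, not all zero. It defines maps $V^k\to V$ and $X^k\to X$, both commuting with $G$. By $\ker\ell$ we always mean the kernel in $X^k$.

**Lemma 1.**

(a) *If $J\subset I$ and $1\le|J|\le r-1$, there are distinct $h_n\in G$ with $h_n(j)\to1$ for all $j\in J$.*

(b) (Rescaling.) *Let $i\neq j$ be places, and let $u_n\to0$ in $V^k$ with $u_n(j)\neq0$. After passing to a subsequence, there are $g_n\in G$ such that:*

- *$g_nu_n$ converges to a vector with support $\{j\}$;*
- *$g_n(i)$ converges to a nonzero limit;*
- *$g_n(\nu)$ is bounded for every place $\nu\ne j$.*

*In particular, every sequence of nonzero vectors tending to $0$ has a subsequence that can be rescaled by elements of $G$ to converge to a vector whose support is a single place.*

(c) *$G$ is not contained in a finite union of proper real linear subspaces of $V$.*

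*Proof.* (a) The subspace $\{t\in W:t_j=0\text{ for }j\in J\}$ has positive dimension. By (1), infinitely many points of $\operatorname{Log}G$ lie within a bounded distance of it. Hence there are distinct $g_n\in G$ whose components at the places of $J$ converge to nonzero limits. The quotients $g_{n+1}/g_n$ tend to $1$ at these places, and none has a component equal to $1$. So they have a subsequence of distinct elements.

(b) Since $|I|\ge3$, there is a third place $j'$. Define $t\in W$ by $t_j=-\log|u_n(j)|$ and $t_{j'}=-d_jt_j/d_{j'}$, with all other coordinates zero. For large $n$ we have $t_{j'}\le0$. By (1), choose $g_n$ with $\operatorname{Log}g_n$ within a fixed distance of $t$. Then $|(g_nu_n)(j)|$ and $|g_n(i)|$ are bounded away from $0$ and $\infty$. For $\nu\neq j$, the sequence $g_n(\nu)$ is bounded, so $(g_nu_n)(\nu)\to0$. Now pass to a subsequence.

(c) Suppose otherwise, and colour each $n\in\mathbb N$ by a subspace containing $\tau^n$. Van der Waerden's theorem says that a finite colouring of $\mathbb N$ has arbitrarily long monochromatic arithmetic progressions. So one subspace contains $\tau^m,\tau^{m+q},\dots,\tau^{m+(d-1)q}$ for some $q\geq1$. Since $\tau^q$ has degree $d$, these elements form a $\mathbb Q$-basis of $K$, hence an $\mathbb R$-basis of $V$. This is a contradiction. ∎

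## 3. Vectors of small support have dense orbits

**Lemma 2.** *Suppose that the support of $u\in V^k$ has at most $r-1$ places, and that $\ell(u)\neq0$ in $V$ for every form $\ell$. Then $G[u]$ is dense in $X^k$.*

*Proof.* Let $J$ be the support of $u$, and let $A=\overline{G[u]}$.

*Step 1: $A$ contains a line.* The Lie group $U=\prod_{j\in J}K_j^\times$ acts by multiplication on vectors supported in $J$. Let $C$ be the closure of the image of $G$ in $U$. By continuity, $[cu]\in A$ for all $c\in C$.

As a closed subgroup, $C$ is a Lie subgroup of $U$. So every element of $C$ close enough to $1$ lies on a one-parameter subgroup of $C$. By Lemma 1(a), this applies to the image of some $h\in G\setminus\{1\}$. Thus there is $a\in\prod_{j\in J}K_j$ such that $e^{ta}\in C$ for all real $t$, and $e^{a(j)}=h(j)\ne1$ for all $j\in J$. In particular $a\in U$.

Since $J\neq I$, (1) gives $g_n\in G$ with $|g_n(j)|/n$ bounded away from $0$ and $\infty$ for all $j\in J$. Along a subsequence, the $J$-components of $g_n/n$ converge to some $b\in U$, and $[g_nu]$ converges to some $p$. For each real $t$,
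$$[g_ne^{ta/n}u]=[g_nu]+\Big[\frac{g_n}{n}\cdot n\big(e^{ta/n}-1\big)u\Big]\longrightarrow p+[t\,abu].$$
So $A$ contains the line $p+[\mathbb Ru']$, where $u'=abu$. For every form $\ell$ we have $\ell(u')=ab\,\ell(u)\neq0$.

*Step 2: $A=X^k$.* Suppose not. There is a continuous real function of integral zero on $X^k$ that equals $2$ on $A$. Approximating it uniformly, we obtain a real trigonometric polynomial $f$, with no constant term, such that $f\ge1$ on $A$.

The trace pairing $\operatorname{Tr}(vv')$ on $V$ is nondegenerate, and the lattice dual to $\Gamma$ lies in $K$. So each of the finitely many characters $\chi$ occurring in $f$ can be written as
$$\chi([w])=\exp\big(2\pi\sqrt{-1}\,\operatorname{Tr}(\ell_\chi(w))/q_\chi\big),$$
with a form $\ell_\chi$ and a positive integer $q_\chi$. Since $\ell_\chi(u')\ne0$, the subspaces $\{v\in V:\operatorname{Tr}(v\,\ell_\chi(u'))=0\}$ are proper. By Lemma 1(c), some $g\in G$ lies in none of them.

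The function $t\mapsto f(gp+[t\,gu'])$ is then a finite sum of exponentials with nonzero frequencies, so its mean value on $\mathbb R$ is zero. But it is everywhere at least $1$, because $gp+[\mathbb R\,gu']\subset A$. This is a contradiction. ∎

The hypothesis $r\geq3$ enters the proof of Theorem A only through the following special case.

> **(∗)** If $r\ge3$, and $w,v\in V$ have supports $\{j\}$ and $\{i\}$ with $i\ne j$, then $([w],[v])$ has a dense orbit in $X^2$.

Indeed, if $\xi,\eta\in\mathcal O$ and $\xi w+\eta v=0$, then $\xi(j)=\eta(i)=0$, so $\xi=\eta=0$.

## 4. Berend's theorem

**Proposition 3** (Berend [B]). *A closed invariant set $Y\subset X$ is either $X$ or a finite set of torsion points.*

*Proof.* *Step 1: if $Y$ has a torsion accumulation point $z$, then $Y=X$.* Replacing $G$ by the stabiliser of $z$, and $Y$ by $Y-z$, we may assume that $z=0$. Rescaling gives a point $[v]\in Y$ such that the support of $v$ is a single place. Its orbit is dense by Lemma 2.

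*Step 2: if $Y$ is nonempty, it contains a torsion point.* Suppose not. For a finite set $F$ of torsion points with $0\in F$, put $Y_F=\{y:y+F\subset Y\}$. This is a closed subset of $Y$, invariant under a finite-index subgroup of $G$.

If $Y_F$ is nonempty, then it is infinite, since its points are not torsion. So $Y_F-Y_F$ accumulates at $0$, and equals $X$ by Step 1. For each torsion point $z$ there is therefore $y\in Y_F$ with $y+z\in Y_F$, whence $Y_{F\cup\{z\}}\neq\emptyset$.

By induction all the sets $Y_F$ are nonempty, and by compactness they have a common point. Torsion points are dense, so $Y=X$, a contradiction.

*Step 3.* If $Y$ is infinite, apply Step 2 to its set of accumulation points, and then apply Step 1. If $Y$ is finite, its points have finite orbits and so are torsion. ∎

**Corollary 4.** *Let $A\subset X^2$ be nonempty, closed and invariant.*

(a) *$A$ contains a torsion point.*

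(b) *If $D(A)=X^2$, then $A=X^2$.*

*Proof.* If $y$ is torsion, the fibre $A_y=\{x:(x,y)\in A\}$ is closed and invariant under the stabiliser of $y$. So Proposition 3 applies to it.

(a) The second projection of $A$ contains a torsion point $y$, and then $A_y$ contains a torsion point.

(b) For each torsion point $y$ we have $A_y-A_y=X$. So $A_y$ is infinite, and hence equals $X$. Torsion points are dense and $A$ is closed, so $A=X^2$. ∎

## 5. The key proposition

**Proposition 5.** *Let $r\geq3$, and let $A\subset X^2$ be closed and invariant. Suppose that points $(x_n,y_n)\in A$ with $y_n\neq0$ converge to $(x,0)$, where $x$ is not torsion. Then $A=X^2$.*

*Proof.* Write $y_n=[v_n]$ with $0\neq v_n\to0$. By rescaling and compactness, after passing to a subsequence there are $g_n\in G$ with
$$g_nv_n\to v,\qquad g_nx_n\to x^*,$$
where the support of $v$ is a single place $i$.

**Claim.** *For every $\varepsilon>0$, the set $A$ contains two points $(z+[\delta],[s])$ and $(z,[s'])$, with $z\in X$ and $\delta,s,s'\in V$, such that*
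$$|\delta|<\varepsilon,\qquad |s-v|<\varepsilon,\qquad |s'-v|<\varepsilon, \tag{2}$$
*and, for some place $j\ne i$,*
$$|s(j)|<\varepsilon|\delta(j)|,\qquad |s'(j)|<\varepsilon|\delta(j)|. \tag{3}$$

*Proof of the claim.* By Lemma 1(a), infinitely many $h\in G$ satisfy $|hv-v|<\varepsilon$. Since $X$ is compact, two of them, $h\neq h'$, satisfy $\|(h-h')x^*\|<\varepsilon$. Fix these two elements. For large $n$ we can write
$$(h-h')g_nx_n=[\delta_n],\qquad|\delta_n|<\varepsilon .$$
Since $x$ is not torsion,
$$|g_n^{-1}\delta_n|\ \ge\ \|(h-h')x_n\|\ \longrightarrow\ \|(h-h')x\|>0 .$$
So there are a place $j$ and a subsequence along which $|(g_n^{-1}\delta_n)(j)|$ is bounded away from zero. Along this subsequence,
$$\frac{|(g_nv_n)(j)|}{|\delta_n(j)|}=\frac{|v_n(j)|}{|(g_n^{-1}\delta_n)(j)|}\longrightarrow0. \tag{4}$$
As $\delta_n$ is bounded, (4) gives $v(j)=0$, so $j\neq i$.

Now take the points $hg_n(x_n,y_n)$ and $h'g_n(x_n,y_n)$ of $A$. They have the required shape, with
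$$z=h'g_nx_n,\qquad\delta=\delta_n,\qquad s=hg_nv_n,\qquad s'=h'g_nv_n .$$
For large $n$ in the subsequence, (2) holds because $g_nv_n\to v$. Condition (3) follows from (4), because $h$ and $h'$ are fixed. This proves the claim.

Apply the claim with $\varepsilon=1/m$ to obtain $z_m,\delta_m,s_m,s'_m$. Passing to a subsequence, we may assume that $j$ does not depend on $m$. We have $\delta_m\to0$ by (2), and $\delta_m(j)\neq0$ by (3). By Lemma 1(b) and compactness, along a further subsequence there are $f_m\in G$ with
$$f_m\delta_m\to w,\qquad f_m(i)\to c\neq0,\qquad f_mz_m\to z^* .$$
Here $w$ has support $\{j\}$, and $f_m(\nu)$ is bounded for every $\nu\neq j$.

We compute the limit of $f_ms_m$ place by place.

- At $i$ it is $c\,v(i)\neq0$, by (2).
- At $j$ it is $0$, since (3) gives $|(f_ms_m)(j)|<\frac1m|(f_m\delta_m)(j)|$.
- At any other place $\nu$ it is $0$, since $s_m(\nu)\to0$ and $f_m(\nu)$ is bounded.

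The same computation applies to $f_ms'_m$. So both sequences converge to the same vector $v^*$, whose support is $\{i\}$. Applying $f_m$ to the two points of the claim and passing to the limit, we get
$$(z^*+[w],[v^*])\in A,\qquad (z^*,[v^*])\in A .$$
Hence $([w],[v^*])\in D(A)$. By (∗), $D(A)=X^2$, and by Corollary 4(b), $A=X^2$. ∎

## 6. Rank at least three

**Theorem 6.** *If $r\ge3$, every proper closed invariant set $A\subset X^2$ is contained in a finite union of kernels of forms.*

*Proof.* We first justify changes of coordinates. A matrix $M\in M_2(\mathcal O)$ with nonzero determinant acts on $X^2$ with finite kernel and commutes with $G$. So $MA$ is closed and invariant. Moreover,
$$MA=X^2\quad\Longrightarrow\quad A=X^2. \tag{5}$$
Indeed, if $MA=X^2$, then finitely many translates of $A$ cover $X^2$, so $A$ has nonempty interior. A dense orbit, which exists by (∗), then meets $A$ and is therefore contained in it.

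Enumerate the forms as $\ell_1,\ell_2,\dots$, and put $S_n=\ker\ell_1\cup\dots\cup\ker\ell_n$. Suppose that no $S_n$ contains $A$. We show that $A=X^2$.

The set $\bigcap_n\overline{A\setminus S_n}$ is closed and invariant, and it is nonempty by compactness. By Corollary 4(a) it contains a torsion point $z$, of order $N$ say. Choose $q_n\in A\setminus S_n$ with $q_n\to z$, and put $p_n=Nq_n\in NA$. Then $p_n\to0$. Since $N\ell$ is a form whenever $\ell$ is,
$$\text{for every form }\ell,\quad \ell(p_n)\neq0\text{ for all large }n. \tag{6}$$
In particular $p_n\neq0$ for large $n$. By rescaling, along a subsequence there are $g_n\in G$ with $g_np_n\to[u]\in NA$, where the support of $u\in V^2$ is a single place.

If no form vanishes at $u$, then $NA=X^2$ by Lemma 2, and (5) finishes the proof.

Otherwise $\ell(u)=0$ for some form $\ell$. Choose $M\in M_2(\mathcal O)$ with nonzero determinant and second row $\ell$. Then $Mu=(w,0)$, where $w$ has the same support as $u$. So $[w]$ is not torsion. The points $Mg_np_n\in MNA$ converge to $([w],0)$. By (6), their second coordinates $g_n\ell(p_n)$ are nonzero for large $n$. Proposition 5 gives $MNA=X^2$, and (5) gives $A=X^2$. ∎

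**Proof of Theorem A(1).** The set $X^2$ is topologically transitive by (∗). Let $A$ be a proper closed invariant subset.

For a form $\ell(x,y)=\xi x+\eta y$, define $\varphi:X\to X^2$ by $\varphi(x)=(\eta x,-\xi x)$. This homomorphism commutes with $G$ and has finite kernel. Its image $T$ is therefore an invariant $d$-dimensional subtorus, and $T\subset\ker\ell$. Since $\ell:X^2\to X$ is onto, $\ker\ell$ has dimension $d$, so it is a finite union of cosets of $T$. As $T$ is divisible, each of these cosets is $z+T$ for a torsion point $z$.

Apply Proposition 3 to the set $\{x:z+\varphi(x)\in A\}$ and the stabiliser of $z$. It shows that $A\cap(z+T)$ is either $z+T$ or a finite set of torsion points. By Theorem 6 and invariance, $A$ is thus a finite union of sets of the two types
$$Gz\qquad\text{and}\qquad Gz+T\qquad(z\text{ torsion}).$$
The first is a finite orbit. The second is a finite disjoint union of translates of $T$, and by Proposition 3 it is the orbit closure of $z+\varphi(x)$ for any non-torsion $x$. So both types are topologically transitive.

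Finally, suppose that $A$ is itself infinite and topologically transitive. One of these finitely many closed invariant sets, say $B$, has nonempty interior in $A$. No element of $G$ moves a point of $B$ into the relatively open set $A\setminus B$. Hence $A=B$, and $B$ is of the second type. ∎

Theorem 6 also gives the second result of Lindenstrauss and Wang [LW, Theorem 1.6], which they state for torsion points.

**Corollary 7.** *Let $r\ge3$ and $\varepsilon>0$. The points of $X^2$ whose orbits are not $\varepsilon$-dense lie in a finite union of torsion translates of invariant $d$-dimensional subtori.*

*Proof.* Choose finitely many nonempty open sets such that every open $\varepsilon$-ball contains one of them. For each of these sets, the points whose orbits avoid it form a proper closed invariant set. Apply Theorem 6 and the description of $\ker\ell$ above. ∎

## 7. Rank two

**Proof of Theorem A(2).** Now $I=\{1,2,3\}$. Using the first two coordinates, identify $X^2$ equivariantly with
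$$\{(x_1,x_2,x_3)\in X^3:x_1+x_2+x_3=0\}.$$
Let $T_i=\{x_i=0\}$. These are invariant $d$-dimensional subtori, each equivariantly isomorphic to $X$. Any two meet only at $0$, so they are pairwise transverse.

Take a nonzero $\gamma\in\Gamma$ and write $\gamma=\gamma_1+\gamma_2+\gamma_3$, where $\gamma_i$ has support $\{i\}$. Put
$$p=([\gamma_1],[\gamma_2],[\gamma_3]).$$
No $[\gamma_i]$ is zero, so $Gp$ is disjoint from $T_1\cup T_2\cup T_3$.

Let $g_n\in G$ be distinct. By (1), $\operatorname{Log}g_n$ tends to infinity in $W$, so its smallest coordinate tends to $-\infty$. Along a subsequence, $g_n(i)\to0$ for a fixed $i$, and so $[g_n\gamma_i]\to0$. Hence
$$\overline{Gp}\subset Gp\cup T_1\cup T_2\cup T_3 .$$

Conversely, Lemma 1(a) gives distinct $h_n\in G$ with $h_n(1)\to1$. By (1), the sequence $\log|h_n(2)|$ is unbounded. After passing to a subsequence, and inverting the $h_n$ if necessary, we have $h_n(2)\to0$. Then
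$$h_np\longrightarrow([\gamma_1],\,0,\,-[\gamma_1]).$$
The limit is a non-torsion point of $T_2$, so $T_2\subset\overline{Gp}$ by Proposition 3. By symmetry, $\overline{Gp}$ also contains $T_1$ and $T_3$. This proves the stated formula for $\overline{Gp}$.

The set $\overline{Gp}$ is infinite, and it is proper because it has Haar measure zero. It contains two distinct $d$-dimensional subtori, so it is not a finite union of translates of one. ∎
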